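\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{lem}[df]{Lemma}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\boom}{\quad$\blacksquare$\par\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
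\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\pr}{pr}
\let\phi=\varphi

\begin{document}

\title{{\bf A CRITERION FOR THE COMPLETENESS OF POISSON LIE GROUPS}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 53D17.
Secondary 17B62, 22A22, 22E15, 22E46.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite-dimensional Poisson Lie groups have complete
dressing vector fields. A complex Poisson Lie group is complete if and only
if its Lie bialgebra is involutive, that is, the composite $\theta$ of the
cobracket and the bracket is zero. A real Poisson Lie group is complete if and
only if the natural extension of $\theta$ to the Drinfel'd double kills the
radical, and a maximal compact subalgebra of the semisimple quotient of the
double is the sum of two subalgebras determined by the group and its dual. We
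deduce that the complete Lie bialgebras are exactly those obtained from
involutive ones by duality and cocompact extension. The criteria are proved
for any Lie algebra which is the vector space direct sum of two subalgebras.
\end{abstract}

The dressing transformations of M.~Semenov-Tian-Shansky \cite{STS} define, for
a Poisson Lie group $G$, an infinitesimal action of the dual Lie algebra
$\fg^*$ on $G$. Following J.-H.~Lu and A.~Weinstein \cite{LW90}, one calls $G$
{\em complete} if the vector fields of this action are complete. Completeness
is the hypothesis under which the dual group $G^*$ acts on $G$, and under which
the simply connected double is the product of the simply connected groups $G$
and $G^*$. It depends only on the Lie bialgebra. The purpose of this paper is
to say for which Lie bialgebras it holds.

Several cases are known. Compact Poisson Lie groups are complete, and
completeness passes to the dual (S.~Majid \cite{Majid}, Lu \cite{Lu}).
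Reformulations in terms of the global double are given in \cite{Lu} and
\cite{AGMM}. For triangular structures the question is one about left
invariant affine structures \cite{DM}, and for these there is the trace
criterion of J.~Helmstetter \cite{Helmstetter}; see also \cite{GH}.
Factorizations of reductive Lie groups were studied by A.~L.~Onishchik
\cite{Onishchik}. We know of no earlier infinitesimal criterion which applies
to an arbitrary Lie bialgebra.

In \S\ref{sect:det} we consider any Lie algebra $\fd=\fa\oplus\fb$ with two
complementary subalgebras, and recall that completeness is the nonvanishing of
a determinant $f$ on the group of $\fd$. Over $\C$ a growth estimate shows that
this happens only when $f$ is a character (\ref{thm:complex}).

Over $\R$ that conclusion is false, as the Iwasawa decomposition shows. In
\S\ref{sect:real} we prove the real criterion (\ref{thm:real}). It consists of
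a trace condition on the radical and a condition on maximal compact
subalgebras. Their necessity follows from classical arguments. The main point
is their sufficiency. For this we show that $f$ descends to a semisimple group,
where all its powers are matrix coefficients of irreducible representations.
On each double coset of a maximal compact subgroup, a suitable translate of $f$
then has the same moments as a function which is visibly bounded away from zero
(\ref{prop:positive}). No classification of factorizations is used.

In \S\ref{sect:plg} we apply these results to Poisson Lie groups
(\ref{thm:main}). We then show that involutivity and compactness account for
all complete Lie bialgebras (\ref{thm:chain}). Finally we determine which
simply connected Poisson Lie groups are sides of symplectic double groupoids
with surjective double source map (\ref{thm:sdg}).

All Lie algebras are finite-dimensional.

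\section{THE DETERMINANT OF A DOUBLE LIE ALGEBRA}
\label{sect:det}

In this section the ground field is $\R$ or $\C$. A {\em double Lie algebra}
$(\fd;\fa,\fb)$, in the sense of \cite{LW90}, is a Lie algebra $\fd$ with two
subalgebras such that $\fd=\fa\oplus\fb$ as a vector space. Write $\pr_\fa$ and
$\pr_\fb$ for the projections, and $D,A,B$ for the connected and simply
connected groups. An element of $A$ or $B$ and its image in $D$ are denoted by
the same letter. Define an analytic function on $D$ by
\begin{equation}                                   \label{eq:f}
f(d)=\det\bigl(\pr_\fa\circ\Ad_d|_\fa\bigr).
\end{equation}
Thus $f(d)\neq0$ if and only if $\Ad_d\fa\cap\fb=0$. Since $\Ad_a$ preserves
$\fa$ and $\Ad_b$ preserves $\fb$, we have
\begin{equation}                                   \label{eq:semi}
f(bda)=f(b)f(d)f(a),\qquad b\in B,\ d\in D,\ a\in A.
\end{equation}
In particular $f$ gives characters of $A$ and of $B$.

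Let $B\times A$ act on $D$ by $(b,a)\cdot d=bda^{-1}$. The orbit of $d$ is open
if and only if $f(d)\neq0$. So $BA$ is open, and $m\colon B\times A\to D$,
$(b,a)\mapsto ba$, is a local diffeomorphism. The left invariant vector field
of $z\in\fd$ pulls back along $m$ to a field whose component along $A$ is
\begin{equation}                                   \label{eq:X}
X_z(a)=T(R_a)(\pr_\fa\Ad_az).
\end{equation}
This does not depend on $b$. Hence $z\mapsto X_z$ is a Lie algebra morphism
from $\fd$ to the vector fields on $A$. For $z\in\fa$, the field $X_z$ is the
left invariant field of $z$.

The next result is well known (compare \cite{Lu}, \cite{AGMM}).

\begin{prop}                                       \label{prop:global}
The following conditions are equivalent.
\begin{enumerate}
\item $f$ has no zero on $D$.
\item $m\colon B\times A\to D$ is a diffeomorphism.
\item $X_z$ is complete for every $z\in\fb$.
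\end{enumerate}
\end{prop}

\pf
If (i) holds then all orbits of $B\times A$ are open, so there is only one. The
orbit map is then a covering of the simply connected manifold $D$, and (ii)
follows. If (ii) holds then each $X_z$ is the projection of a complete field,
which gives (iii).

Assume (iii). By a theorem of Palais \cite{Palais}, an action of a
finite-dimensional Lie algebra which is generated by complete vector fields
integrates to an action of the simply connected group. So $D$ acts on $A$ on
the right. The isotropy algebra at the identity $e$ is $\fb$, and that at
$e\cdot d$ is therefore $\Ad_d^{-1}\fb$. No isotropy algebra contains a nonzero
element of $\fa$, because a nonzero left invariant field has no zeros. This
proves (i).
\boom

\begin{df}
A double Lie algebra is {\em global} if it satisfies the conditions of
{\rm\ref{prop:global}}. It is {\em balanced} if the linear form
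$$
\tau(z)=\tr\bigl(\pr_\fa\circ\ad_z|_\fa\bigr),\qquad z\in\fd,
$$
vanishes on $[\fd,\fd]$.
\end{df}

Note that $\tau$ is the differential of $f$ at the identity. Inversion in $D$
shows that globality is symmetric in $\fa$ and $\fb$.

\begin{prop}                                       \label{prop:balanced}
A double Lie algebra is balanced if and only if $f$ is a character of $D$. In
particular, a balanced double Lie algebra is global.
\end{prop}

\pf
If $\tau$ vanishes on $[\fd,\fd]$, it is the differential of a character $\chi$
of $D$. Then $f=\chi$ on $A$ and on $B$, hence on the open set $BA$ by
(\ref{eq:semi}), hence on $D$ by analyticity. The converse is immediate.
\boom

\begin{thm}                                        \label{thm:complex}
A complex double Lie algebra is global if and only if it is balanced.
\end{thm}

\pf
Suppose that $f$ has no zeros, and take $z,z'\in\fd$. The entire function
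$h(s,t)=f(\exp sz\,\exp tz')$ on $\C^2$ has no zeros, so $h=e^u$ with $u$
entire and $u(0,0)=0$. By (\ref{eq:f}) there is a constant $C$ such that
$$
\operatorname{Re}u(s,t)\leq C(1+|s|+|t|).
$$
The Borel--Carath\'eodory inequality, applied on each complex line through the
origin, shows that $u$ is linear. Thus $h(s,t)=\exp(s\tau(z)+t\tau(z'))$.
Regarding $z$ and $z'$ as left invariant vector fields, we get
$(zz'f)(e)=\tau(z)\tau(z')$. This is symmetric in $z$ and $z'$, so
$\tau([z,z'])=0$. The converse is \ref{prop:balanced}.
\boom

\section{THE CRITERION OVER THE REAL NUMBERS}
\label{sect:real}

Now let $(\fd;\fa,\fb)$ be a real double Lie algebra. Let $\fr$ be the radical
of $\fd$ and put $\fs=\fd/\fr$. Let $\bS$ be the simply connected complex
semisimple group with Lie algebra $\fs\otimes\C$, regarded as an algebraic
group defined over $\R$. Let $S\subseteq\bS$ be the connected Lie subgroup with
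Lie algebra $\fs$, and $\sigma\colon D\to S$ the natural surjection.

Denote by $L_\fa$ the identity component, as a Lie group, of the intersection
of $S$ with the Zariski closure of $\sigma(A)$. Let $K_\fa$ be a maximal
compact subgroup of $L_\fa$, and define $L_\fb$ and $K_\fb$ in the same way.
Fix a maximal compact subgroup $K$ of $S$, and choose $u,v\in S$ such that
$$
K'_\fb=uK_\fb u^{-1}\subseteq K,\qquad K'_\fa=vK_\fa v^{-1}\subseteq K.
$$
All these compact groups are connected. Write $\fk,\fk_\fa,\fk_\fb$ for the Lie
algebras of $K,K'_\fa,K'_\fb$. Up to conjugacy, $\fk_\fa$ is thus the compact
part of the algebraic hull of the image of $\fa$ in $\fs$.

\begin{thm}                                        \label{thm:real}
A real double Lie algebra is global if and only if
\begin{enumerate}
\item $\tau$ vanishes on $[\fd,\fr]$, and
\item $\fk=\fk_\fa+\fk_\fb$.
\end{enumerate}
\end{thm}

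The theorem holds whatever choices are made above. We begin with the necessity
of (i). The argument is the one used for transitive affine actions by Auslander
\cite{Auslander} and by Goldman and Hirsch \cite{GH}; for actions on nilpotent
groups see also \cite{Dekimpe}. It rests on the Levi decomposition
\cite{Mostow56}: a real linear algebraic group is the semidirect product of its
unipotent radical and a reductive subgroup, and any two such complements are
conjugate under the unipotent radical.

\begin{lem}                                        \label{lem:nec1}
If $(\fd;\fa,\fb)$ is global then $\tau$ vanishes on $\fn=[\fd,\fr]$.
\end{lem}

\pf
The elements of the ideal $\fn$ act nilpotently on $\fd$. The corresponding
normal subgroup $N$ of $D$ is simply connected and nilpotent. We regard it as a
unipotent algebraic group by means of the exponential map, so that $f|_N$ is a
polynomial. The real algebraic group $\Aff(N)=N\rtimes\Aut(N)$ acts on $N$. Let
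$\Gamma$ be the algebraic subgroup which preserves the line spanned by $f|_N$.

Any element of $N$ can be written as $ba$ with $b\in B$ and $a\in A$. The map
$$
n\mapsto bna=(bnb^{-1})(ba)
$$
belongs to $\Aff(N)$, lies in $\Gamma$ by (\ref{eq:semi}), and sends $e$ to
$ba$. So $\Gamma$ is transitive on $N$.

Write $\Gamma=U\rtimes M$ with $U$ unipotent and $M$ reductive, and let $M_0$
be the image of $M$ in $\Aut(N)$. Both $M$ and $M_0$ are reductive complements
to $N$ in $N\rtimes M_0$, so they are conjugate under $N$. Since $M_0$ fixes
$e$, the group $M$ fixes a point of $N$. It follows that $U$ is transitive.
A unipotent group has no nontrivial algebraic characters, so $f|_N$ is
$U$-invariant. It is therefore constant, and $\tau$ vanishes on $\fn$.
\boom

The necessity of (ii) is a standard fact about factorizations (compare
\cite{Onishchik}), and we include the proof. We use Mostow's fibration theorem
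\cite{Mostow62}. Let $L$ be a connected Lie group, $I$ a closed subgroup with
finitely many components, and $K_I\subseteq K_L$ maximal compact subgroups of
$I$ and $L$. Then $L/I$ is $K_L$-equivariantly a vector bundle over $K_L/K_I$,
whose zero section is the $K_L$-orbit of the base point.

\begin{lem}                                        \label{lem:nec2}
If $(\fd;\fa,\fb)$ is global then $\fk=\fk_\fa+\fk_\fb$.
\end{lem}

\pf
From $D=BA$ we get $S=L_\fb L_\fa$. Hence $L=uL_\fb u^{-1}$ is transitive on
$Y=S/vL_\fa v^{-1}$. Its stabilizers are open subgroups of real algebraic
groups, and so have finitely many components. Choose $y\in Y$ such that a
maximal compact subgroup of the stabilizer of $y$ in $L$ lies in $K'_\fb$. By
Mostow's theorem for $L$, the inclusion of the orbit $K'_\fb y$ in $Y$ is a
homotopy equivalence. By the same theorem for $S$, there is a $K$-equivariant
homotopy equivalence $Y\to K/K'_\fa$.

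The composite $K'_\fb y\to K/K'_\fa$ is a homotopy equivalence of closed
connected manifolds. It is nonzero on top homology modulo $2$, and is therefore
surjective. Its image is a single orbit of $K'_\fb$. So $K'_\fb$ is transitive
on $K/K'_\fa$, and the result follows.
\boom

We turn to sufficiency. Let $V_\lambda$ be the irreducible representation of
$\bS$ with highest weight $\lambda$, and let $E_\lambda$ be the span of its
matrix coefficients. The algebra of regular functions on $\bS$ is the direct
sum of the $E_\lambda$, each of which is stable under left and right
translations.

\begin{lem}                                        \label{lem:descend}
Suppose that $\tau$ vanishes on $[\fd,\fr]$. Then $f=\chi\cdot(\phi\circ\sigma)$,
where $\chi$ is a positive character of $D$ and $\phi$ is a regular function on
$\bS$, real on $S$, with the following properties.
\begin{enumerate}
\item $\phi$ is invariant under left translation by $K_\fb$ and right
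translation by $K_\fa$.
\item There is a dominant weight $\lambda$ such that $\phi^n\in E_{n\lambda}$
for all $n\geq1$.
\end{enumerate}
\end{lem}

\pf
Since $[\fd,\fr]=[\fd,\fd]\cap\fr$, there is a linear form $\tau_0$ on $\fd$
which vanishes on $[\fd,\fd]$ and agrees with $\tau$ on $\fr$. Let $\chi$ be
the character with differential $\tau_0$, and put $f_1=f/\chi$. Then $f_1$ also
satisfies (\ref{eq:semi}). For $z\in\fr$ we have
$$
\left.\frac{d}{dt}\right|_0 f_1(ba\exp tz)
=f_1(b)\,f_1(a)\,(\tau-\tau_0)(\Ad_az)=0.
$$
As $BA$ is open and $f_1$ is analytic, $f_1$ is constant on the cosets of the
radical of $D$. On a Levi subgroup $\chi$ is trivial, so there $f_1$ is a
matrix coefficient of $\bigwedge^{\dim\fa}\fd$. This is a finite-dimensional
representation of $\fs$, and its complexification integrates to $\bS$. Hence
$f_1=\phi\circ\sigma$ with $\phi$ regular, and
\begin{equation}                                   \label{eq:phi}
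\phi(\sigma(b)\,s\,\sigma(a))=f_1(b)\,\phi(s)\,f_1(a).
\end{equation}

The stabilizer in $\bS\times\bS$ of the line $\C\phi$ is Zariski closed. So
$L_\fb\times L_\fa$ acts on this line, by a character which is real because
$\phi$ is real on $S$. Such a character is trivial on the compact connected
group $K_\fb\times K_\fa$. This proves (i).

Let $\eta$ be the component of $\phi^n$ in some $E_\mu$. Projection to $E_\mu$
commutes with translations, so (\ref{eq:phi}) gives
$$
\eta(\sigma(b)\sigma(a))=f_1(b)^n\,\eta(e)\,f_1(a)^n
=\eta(e)\,\phi(\sigma(b)\sigma(a))^n.
$$
The set $\sigma(BA)$ is open in $S$ and hence Zariski dense in $\bS$. Therefore
$\eta=\eta(e)\phi^n$. Taking a nonzero component, we see that $\phi^n$ lies in
a single summand $E_{\lambda_n}$.

It remains to show that $\lambda_n=n\lambda_1$. Multiplication followed by
projection is a nonzero $\bS\times\bS$-map
$E_\mu\otimes E_\nu\to E_{\mu+\nu}$ onto the Cartan component. By the
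Borel--Weil theorem it is, up to a scalar, the multiplication of sections of
line bundles on the flag variety of $\bS\times\bS$. It is therefore nonzero on
every pair of nonzero elements. Applying this to $\phi^n$ and $\phi$ gives
$\lambda_{n+1}=\lambda_n+\lambda_1$.
\boom

The next result is the main step. Equation (\ref{eq:HC}) in its proof is
Harish-Chandra's integral formula for spherical functions, in the
finite-dimensional case \cite{Helgason}.

\begin{prop}                                       \label{prop:positive}
Let $\psi$ be a nonzero regular function on $\bS$ which is real on $S$ and
constant on $K$. Suppose that $\psi^n\in E_{n\lambda}$ for all $n\geq1$. Then
$\psi$ has no zero on $S$.
\end{prop}

\pf
Write the Iwasawa decomposition as $S=KQ$. The group $Q$ is connected and
solvable, and its Lie algebra acts with real eigenvalues in every
finite-dimensional representation of $\fs$. Let $w\in V_\lambda$ be a highest
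weight vector for a Borel subgroup containing $Q$. Then $Q$ acts on $w$ by a
positive character $\zeta$. Extend $\zeta$ to a continuous positive function on
$S$ by $\zeta(kq)=\zeta(q)$.

The vector $w_n=w^{\otimes n}$ generates a copy of $V_{n\lambda}$. Denote this
representation by $\rho_n$, and put $P_n=\int_K\rho_n(k)\,dk$, the Haar measure
being normalized. Then
\begin{equation}                                   \label{eq:P}
P_n\rho_n(s)w_n=\zeta(s)^nP_nw_n,\qquad s\in S.
\end{equation}
The vectors $\rho_n(s)w_n$ span $V_{n\lambda}$, so $P_nw_n$ spans the image of
$P_n$. Replacing $s$ by $sk$ in (\ref{eq:P}) and integrating over $K$, we
obtain
\begin{equation}                                   \label{eq:HC}
P_n\rho_n(s)P_n=\Bigl(\int_K\zeta(sk)^n\,dk\Bigr)P_n.
\end{equation}

By hypothesis $\psi(s)^n=\tr(T_n\rho_n(s))$ for some endomorphism $T_n$ of
$V_{n\lambda}$. If $c$ is the value of $\psi$ on $K$, then $\tr(T_nP_n)=c^n$.
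Multiplying (\ref{eq:HC}) by $T_n$ and taking traces gives
\begin{equation}                                   \label{eq:moments}
\int_K\int_K\psi(ksk')^n\,dk\,dk'=\int_K\bigl(c\,\zeta(sk)\bigr)^n\,dk
\end{equation}
for all $s\in S$ and $n\geq1$. Taking $n=2$, and $s$ with $\psi(s)\neq0$, shows
that $c\neq0$. Dividing $\psi$ by $c$, we may assume that $c=1$.

Now fix any $s\in S$. The functions $\psi(ksk')$ and $\zeta(sk)$ are real and
bounded. By (\ref{eq:moments}) and the Weierstrass approximation theorem,
$$
\int_K\int_K h(\psi(ksk'))\,dk\,dk'=\int_K h(\zeta(sk))\,dk
$$
for every continuous $h\colon\R\to\R$. Let $\varepsilon>0$ be the minimum of
$\zeta(sk)$ over $k\in K$, and take $h(t)=\max(\varepsilon-t,0)$. The right
hand side is zero. The integrand on the left is continuous and nonnegative, so
it vanishes identically. In particular $\psi(s)\geq\varepsilon$.
\boom

We can now prove Theorem \ref{thm:real}. Necessity is \ref{lem:nec1} and
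\ref{lem:nec2}. Assume (i) and (ii), take $\phi$ as in \ref{lem:descend}, and
put $\psi(s)=\phi(u^{-1}sv)$. Then $\psi^n\in E_{n\lambda}$, and $\psi$ is
invariant under $K'_\fb$ on the left and $K'_\fa$ on the right. By (ii) the
double coset $K'_\fb K'_\fa$ is open in $K$. It is also compact, so it is all
of $K$. Thus $\psi$ is constant on $K$, and by \ref{prop:positive} it has no
zero on $S$. Hence $f$ has no zero on $D$. This completes the proof.

\begin{cor}                                        \label{cor:special}
For a real double Lie algebra, global and balanced are equivalent in each of
the following cases.
\begin{enumerate}
\item $\fd/\fr$ is compact or zero.
\item $\fa$ or $\fb$ maps onto $\fd/\fr$.
\item $\fa$ and $\fb$ are solvable and act on $\fd$ with real eigenvalues.
\end{enumerate}
\end{cor}

\pf
Assume globality. By \ref{prop:balanced} it suffices to show that $\phi$ is
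constant. In case (i) we have $S=K$, on which $\psi$ is constant. In case (ii),
equation (\ref{eq:phi}) shows that $\phi$ is a character of the semisimple
group $S$. In case (iii) the groups $L_\fa$ and $L_\fb$ are triangularizable on
$\fs$, so $\fk_\fa=\fk_\fb=0$. Then $\fk=0$, and hence $\fs=0$.
\boom

\section{COMPLETE POISSON LIE GROUPS}
\label{sect:plg}

Let $G$ be a connected Poisson Lie group, with Lie bialgebra $\fg$ and
cobracket $\delta\colon\fg\to\fg\otimes\fg$. Its Drinfel'd double
$\fd=\fg\oplus\fg^*$ carries an invariant nondegenerate symmetric form
$\langle\ ,\ \rangle$ for which $\fg$ and $\fg^*$ are isotropic. We apply the
preceding sections to $(\fd;\fg,\fg^*)$.

Up to sign, the fields $X_\xi$ of (\ref{eq:X}), for $\xi\in\fg^*$, are the
images under the Poisson tensor of the left invariant $1$-forms \cite{LW90}.
These are the dressing vector fields. Their completeness is unaffected by
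passing to a covering group. So $G$ is complete if and only if
$(\fd;\fg,\fg^*)$ is global, and we then also call $\fg$ complete.

Let $\theta\colon\fg\to\fg$ be the composite of $\delta$ and the bracket. As in
\cite{Chas}, the Lie bialgebra is called {\em involutive} if $\theta=0$. Extend
$\theta$ to the skew endomorphism $\hat\theta=\theta\oplus(-\theta^*)$ of
$\fd$.

\begin{lem}                                        \label{lem:theta}
$\tau([z,z'])=-\langle\hat\theta z,z'\rangle$ for all $z,z'\in\fd$.
\end{lem}

\pf
Both sides are skewsymmetric. Both vanish on $\fg\times\fg$ and on
$\fg^*\times\fg^*$, since $\tau$ restricts to a character of each subalgebra.
Put $p=\pr_\fg$ and $q=\pr_{\fg^*}$, and take $x\in\fg$, $\xi\in\fg^*$. Since
$\ad_xp=p\ad_xp$,
$$
\tau([x,\xi])=\tr(p\ad_x\ad_\xi p)-\tr(p\ad_\xi\ad_xp)
=\tr(p\ad_xq\ad_\xi p).
$$
In dual bases write $[e_i,e_j]=\sum_k c_{ij}^ke_k$ and
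$[e^i,e^j]=\sum_k\gamma^{ij}_ke^k$. Invariance of the form gives
$q[e^l,e_j]=\sum_i c^l_{ji}e^i$ and $p[e_k,e^i]=\sum_j\gamma^{ij}_ke_j$.
Therefore
$$
\tau([e_k,e^l])=\sum_{i,j}c^l_{ji}\gamma^{ij}_k
=-\Bigl\langle\sum_{i,j}\gamma^{ij}_k[e_i,e_j],e^l\Bigr\rangle
=-\langle\theta e_k,e^l\rangle,
$$
as required.
\boom

Thus $(\fd;\fg,\fg^*)$ is balanced if and only if $\fg$ is involutive, and
$\tau$ vanishes on $[\fd,\fr]$ if and only if $\hat\theta(\fr)=0$. Together
with \ref{thm:complex} and \ref{thm:real}, this proves our main result.

\begin{thm}                                        \label{thm:main}
\begin{enumerate}
\item A connected complex Poisson Lie group is complete if and only if its Lie
bialgebra is involutive.
\item Let $G$ be a connected real Poisson Lie group, let $\fr$ be the radical
of its double $\fd$, and let $\fk_\fg,\fk_{\fg^*}\subseteq\fk\subseteq\fd/\fr$
be the compact subalgebras defined in {\rm\S\ref{sect:real}}. Then $G$ is
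complete if and only if
\begin{equation}                                   \label{eq:criterion}
\hat\theta(\fr)=0\qquad\mbox{and}\qquad\fk=\fk_\fg+\fk_{\fg^*}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}
Let $\fg$ be a real Lie bialgebra. Suppose that its double is solvable, or that
$\fg$ is triangular, or that $\fg$ and $\fg^*$ are both completely solvable.
Then $\fg$ is complete if and only if it is involutive.
\end{cor}

\pf
Apply the three cases of \ref{cor:special}. In the triangular case the graph of
the $r$-matrix is an abelian ideal of $\fd$ complementary to $\fg$. For the
last case, note that $\fd/\fg$ is the coadjoint representation of $\fg$, and
likewise for $\fg^*$.
\boom

The triangular case is essentially known \cite{DM}.

\begin{ex}\rm
Neither condition in (\ref{eq:criterion}) can be omitted. Let $\fg$ have basis
$x,y$ with $[x,y]=y$, $\delta(x)=x\otimes y-y\otimes x$ and $\delta(y)=0$. The
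double is solvable, so the second condition is empty. But $\theta(x)=2y$, and
$\fg$ is not complete.

Next let $\fd$ be the real Lie algebra $\mathfrak{sl}(2,\C)$, with the
imaginary part of the trace form. Let $\fg^*$ consist of the upper triangular
matrices with real diagonal. Here the first condition is empty,
$\fk=\mathfrak{su}(2)$ and $\fk_{\fg^*}=0$. Of the three isotropic complements
$\mathfrak{su}(2)$, $\mathfrak{su}(1,1)$ and $\fe(2)$, only the first is
therefore complete.
\end{ex}

\begin{ex}\rm
Let $\fs=\mathfrak{so}(n,n)$ with $n\geq2$, so that
$\fk=\mathfrak{so}(n)\oplus\mathfrak{so}(n)$. Let $\fa$ be the first summand of
$\fk$, and let $\fb$ be the stabilizer of the diagonal in $\R^n\oplus\R^n$.
Then $\fs=\fa\oplus\fb$, and there is a Lie bialgebra with
$$
\fd=\fs\ltimes\fs^*,\qquad\fg=\fa\ltimes\fa^0,\qquad\fg^*=\fb\ltimes\fb^0,
$$
where $\fa^0$ and $\fb^0$ are the annihilators. The form $\tau$ vanishes on
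$\fr=\fs^*$, and $\fk_{\fg^*}$ is the diagonal of $\fk$. So $\fg$ is complete.
It is not involutive, since $\fd$ is perfect and $\tau$ is nonzero on $\fb$.
Neither $\fg$ nor $\fg^*$ is compact.
\end{ex}

We now show how all complete real Lie bialgebras arise. Take $G$ simply
connected. Call a Lie sub-bialgebra $\fh\subseteq\fg$ {\em cocompact} if it is
the Lie algebra of a closed subgroup $H$, not necessarily connected, which is a
Poisson submanifold of $G$ and for which $G/H$ is compact.

The dressing fields span the image of the Poisson tensor. So, by (\ref{eq:X}),
a closed subgroup $H$ is a Poisson submanifold if and only if $\Ad_H$ preserves
$\fp=\fh\oplus\fg^*$. In this case $\fp$ is a subalgebra of $\fd$, its
orthogonal $\fp^\perp=\fh^0$ is an ideal in $\fp$, and $\fp/\fp^\perp$ is the
double of $\fh$.

\begin{lem}                                        \label{lem:cocompact}
If $\fh\subseteq\fg$ is cocompact, then $\fg$ is complete if and only if $\fh$
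is complete.
\end{lem}

\pf
The map $\fd\to\fd/\fp\cong\fg/\fh$ is $H$-equivariant, so the fields
(\ref{eq:X}) project to the compact manifold $H\backslash G$. There they
integrate to a right action of $D$ which extends that of $G$. The isotropy
algebra of the base point is $\fp$; let $P$ be the identity component of the
isotropy group. Then $P\backslash D$ covers $H\backslash G$. All orbits of $G$
in $P\backslash D$ are therefore open, and so $D=PG$. By (\ref{eq:semi}), $\fg$
is complete if and only if $f$ has no zero on $P$.

For $d\in P$ the map $\pr_\fg\circ\Ad_d|_\fg$ preserves $\fh$. On
$\fg/\fh\cong\fd/\fp$ it induces $\Ad_d$, which is invertible. On $\fh$ its
determinant is the function (\ref{eq:f}) of the double $\fp/\fp^\perp$. Since
$P$ maps onto the adjoint group of $\fp/\fp^\perp$, the result follows.
\boom

\begin{thm}                                        \label{thm:chain}
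A real Lie bialgebra $\fg$ is complete if and only if there is a sequence of
Lie bialgebras $\fg=\fg_0,\fg_1,\ldots,\fg_r$ in which $\fg_r$ is involutive
and each $\fg_{i+1}$ is a cocompact sub-bialgebra of $\fg_i$ or of $\fg_i^*$.
\end{thm}

\pf
Such a sequence gives completeness by \ref{prop:balanced}, \ref{lem:cocompact}
and the symmetry between $\fg$ and $\fg^*$. For the converse we use induction
on the dimension. By \ref{lem:cocompact} it is enough to show that if $\fg$ is
complete and not involutive, then $\fg$ or $\fg^*$ has a proper cocompact
sub-bialgebra.

In this situation the function $\phi$ of \ref{lem:descend} is not constant. So
one of the two characters in (\ref{eq:phi}) is nontrivial. Suppose that it is
the character of $G^*$, the other case being symmetric. The Zariski closure
$\mathbf L$ of $\sigma(G^*)$ is then a connected algebraic group with a
nontrivial character defined over $\R$.

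It follows that $\mathbf L$ lies in a proper parabolic subgroup of $\bS$
defined over $\R$. If $\mathbf L$ has nontrivial unipotent radical, this holds
because the normalizer of a nontrivial unipotent $\R$-subgroup lies in such a
parabolic subgroup \cite{BT}. Otherwise $\mathbf L$ is reductive and has a
nontrivial central $\R$-split torus, and the centralizer of that torus is a
Levi factor of such a parabolic subgroup.

Let $\fp\subset\fd$ be the preimage of the corresponding parabolic subalgebra
of $\fs$. It is its own normalizer, and its conjugacy class under $D$ is
compact. It contains $\fg^*$, so $\fp=\fh\oplus\fg^*$ with
$\fh=\fp\cap\fg\neq\fg$. Since $D=GG^*$, the group $G$ is transitive on the
conjugacy class of $\fp$. The normalizer $H$ of $\fp$ in $G$ is therefore a
closed subgroup with Lie algebra $\fh$ and with $G/H$ compact. As $\Ad_H$
preserves $\fp$, it is a Poisson submanifold.
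\boom

For a simply connected compact group one may take the sequence $\fg,0$, and
for its dual the same single step applies after dualizing.

Finally we consider symplectic double groupoids $({\cal S};G,V;\cdot)$ with a
point as double base. We follow Mackenzie \cite{Mackenzie} in requiring that
the double source map ${\cal S}\to G\times V$ be a surjective submersion. He
shows \cite[\S2]{Mackenzie} that $G$ and $V$ are Poisson Lie groups in duality.
He also shows that the Lie algebroid of ${\cal S}\rightrightarrows G$, with its
groupoid structure over the Lie algebra of $V$, is isomorphic to the cotangent
Lie algebroid $T^*G$ with its groupoid structure over $\fg^*$.

\begin{thm}                                        \label{thm:sdg}
A simply connected real Poisson Lie group $G$ is a side of a symplectic double
groupoid with surjective double source map if and only if
{\rm(\ref{eq:criterion})} holds.
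\end{thm}

\pf
Suppose that $G$ is complete. The symplectic double groupoid of Lu and
Weinstein \cite{LW89} consists of the solutions of $g\gamma=\gamma'g'$ in $D$,
with $g,g'\in G$ and $\gamma,\gamma'\in G^*$. Its double source map is
bijective by \ref{prop:global}.

Conversely, let $({\cal S};G,V;\cdot)$ be given. Then
$\dim{\cal S}=2\dim G=2\dim V$, so the double source map is a surjective local
diffeomorphism. The core of ${\cal S}$ is a discrete group which acts freely
and transitively on the fibres of this map \cite{BM}. The map is therefore a
covering. Consequently the source map ${\cal S}\to V$, which is a morphism from
${\cal S}\rightrightarrows G$ to the group $V$, restricts to a covering on each
source fibre of ${\cal S}\rightrightarrows G$.

The source map of $T^*G\rightrightarrows\fg^*$ is left translation to the
identity. So, under the isomorphism just quoted, a left invariant $1$-form on
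$G$ defines a right invariant vector field on ${\cal S}\rightrightarrows G$
which projects to a right invariant vector field on $V$. On each source fibre
it is the lift of a complete field along a covering, and hence is complete. Its
projection to $G$ by the target map is, up to sign, the corresponding dressing
field. Thus $G$ is complete, and \ref{thm:main} applies.
\boom

\end{document}
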